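# The dust attractor of quasiquintessence: a sharp criterion and its fate in non-minimally coupled theories of gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behavior of quasiquintessence, a scalar field with pressure $-V$ and zero sound speed, in a flat universe containing dust. The field is coupled to gravity either minimally or through a term $\xi\phi^2$ multiplying curvature, torsion or non-metricity. Carloni and Luongo found numerically a dust-like attractor for three potentials at minimal coupling. They concluded that a non-minimal coupling removes it and hides the difference from ordinary quintessence. We replace their local analysis with global theorems. At minimal coupling, for an arbitrary positive potential, a runaway field ends as dust if and only if $\liminf(-\ln V)/\phi>\sqrt{3/2}$. For $\xi<0$ and steep potentials the attractor survives, at infinite field. With torsion or non-metricity it still gives $a=t^{2/3+o(1)}$. With curvature it gives an explicit equation of state, which tends to zero with $\xi$, equals exactly $1/3$ for $|\xi|\ge1/48$, and always differs from that of quintessence. This is part of a classification of all expanding solutions, covering the six quintessence potentials of that work. Finally, for the phantom models left undecided there, we find exactly when a stable de Sitter point exists.

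## I. Introduction

The $\Lambda$CDM model describes most cosmological data, but the DESI measurements [1] have renewed interest in evolving dark energy, including scalar fields coupled non-minimally to gravity [2]. For any such model one wants to know which final states are possible and which initial data reach them.

One candidate is *quasiquintessence* [3, 4], with density $\dot\phi^2/2+V$ and pressure $-V$. Its kinetic part behaves as dust, so it may account for dark matter too. Gao, Kunz, Liddle and Parkinson [3] studied the exponential potential. They found a line of dust-like critical points, and a scalar-dominated point that is stable for slopes below $\sqrt{3/2}$. A coupling to curvature was considered for inflation in Ref. [5].

The closest work is that of Carloni and Luongo [6], who treated eleven potentials and couplings to curvature $R$, torsion $T$ and non-metricity $Q$. Their main conclusions are the following.

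- At minimal coupling, the dust point is an attractor for three potentials.
- At non-minimal coupling, only attractors with $w=-1$ remain, and the two types of field end in the same way.
- The analysis is inconclusive for phantom power laws coupled to $R$, and for the inverse square potential coupled to $T$ or $Q$.

The relevant critical points are non-hyperbolic, so these conclusions rest on numerical orbits at selected parameters.

Here we turn the first conclusion into a necessary and sufficient condition for arbitrary potentials (Theorem 1). We prove the second for $\xi>0$ with curvature, show that it fails for $\xi<0$, and determine what happens instead (Theorems 2 and 3). We then decide the existence of de Sitter attractors in the undecided cases, and obtain the global evolution in two of them (Theorem 4).

Several ingredients are known. The effective potentials $V/F^2$ and $FV$ appear in Refs. [7, 8]. Lemma 1 is a standard energy argument, of the kind used in Refs. [9–11]. For the *ordinary* field coupled to curvature, the asymptotic solutions in Table I are known [12–15], and we keep that case for comparison. For the ordinary quadratic phantom, Hrycyna and Szydłowski [16] found the stability range $|\xi|<1/3$. Their matter-free phase portraits also indicate global attraction up to $|\xi|=1/6$.

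Sect. II puts the three theories in a common form, and Sect. III introduces the autonomous system and the potentials. Sect. IV contains the theorems and Sect. V our conclusions. Two longer arguments are in the appendices.

## II. Dark energy fields coupled to curvature, torsion and non-metricity

### A. Background

We set $8\pi G=1$ and $F=1-\xi\phi^2$. The universe is flat FRW and contains dust with $\rho=M/a^3$, $M>0$. As in Ref. [6], $\sigma=1$ labels the ordinary field and $\sigma=2$ the quasi-field, while $\epsilon=-1$ in place of $+1$ gives their phantom versions.

For the coupling to $R$ the equations are

$$
\begin{aligned}
3FH^2+3H\dot F&=\tfrac12\epsilon\dot\phi^2+V+\rho,\\
-2F\dot H&=\epsilon\dot\phi^2/\sigma+\rho+\ddot F-H\dot F,\\
\epsilon(\ddot\phi+3H\dot\phi/\sigma)+V_\phi&=3F_\phi(\dot H+2H^2).
\end{aligned}\tag{1}
$$

For the coupling to $T$, or to $Q$ in the coincident gauge, they are

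$$
\begin{aligned}
3FH^2&=\tfrac12\epsilon\dot\phi^2+V+\rho,\\
-2\,d(FH)/dt&=\epsilon\dot\phi^2/\sigma+\rho,\\
\epsilon(\ddot\phi+3H\dot\phi/\sigma)+V_\phi&=-3F_\phi H^2 .
\end{aligned}\tag{2}
$$

These are the Friedmann and Klein–Gordon equations of Ref. [6]. Solving (1) for $\dot H$ gives the denominator $1+\xi(6\epsilon\xi-1)\phi^2$. The solved form displayed in Ref. [6] omits this $\epsilon$, so we work directly from (1).

The total equation of state is $w=-1-2\dot H/(3H^2)$.

### B. A common form for the three theories

Define a time $\tau$, a scale factor $A$, and functions $U,m,K_\sigma$ of $\phi$ as follows.

| Coupling | $d\tau$ | $A$ | $U$ | $m$ | $K_\sigma$ |
|---|---|---|---|---|---|
| $R$ | $\sqrt F\,dt$ | $\sqrt F\,a$ | $V/F^2$ | $F^{-1/2}$ | $\dfrac{\epsilon}{\sigma F}+\dfrac{3F_\phi^2}{2F^2}$ |
| $T,Q$ | $dt/F$ | $a$ | $FV$ | $F$ | $\dfrac{\epsilon}{\sigma F}$ |

The first row is the Einstein frame, and the second is only a change of time. Write $K=K_1$, and call a field value *regular* if $F>0$, $V>0$ and $K\ne0$. On a regular interval put

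$$
\delta=\operatorname{sign}K,\quad d\chi=\sqrt{|K|}\,d\phi,\quad \kappa=K_\sigma/K,\quad h=A_\tau/A,\quad r=mM/A^3 .
$$

Substitution turns both (1) and (2) into

$$
\begin{aligned}
3h^2&=\tfrac12\delta\chi_\tau^2+U+r,\\
-2h_\tau&=\delta\kappa\chi_\tau^2+r,\\
\chi_{\tau\tau}+3\kappa h\chi_\tau&=-\delta\,[\,U_\chi+r(\ln m)_\chi\,].
\end{aligned}\tag{3}
$$

The type of field enters only through $\kappa$. This coefficient does not affect the position of the de Sitter points, which is why those points cannot distinguish the two fields.

A solution is *expanding* if $h>0$ initially. For $\epsilon=+1$ this follows from $H>0$. Indeed, $h=FH$ in (2), while the first of Eqs. (1) gives $FH+\dot F>0$ and hence $2FH+\dot F>0$.

## III. Autonomous system and dark energy potentials

### A. Dimensionless variables

Let a prime denote $d/dN$, with $N=\ln A$, and set

$$
X=\frac{\chi_\tau}{\sqrt6\,h},\qquad Y=\frac U{3h^2},\qquad \Omega=\frac r{3h^2},\qquad s=-\frac{h'}{h}=3\delta\kappa X^2+\tfrac32\Omega .
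$$

Then $\delta X^2+Y+\Omega=1$, $\chi'=\sqrt6X$, and

$$
\begin{aligned}
X'&=(s-3\kappa)X-\delta\sqrt{3/2}\,[\,Y(\ln U)_\chi+\Omega(\ln m)_\chi\,],\\
Y'&=Y\,[\,2s+\sqrt6X(\ln U)_\chi\,],\\
\Omega'&=\Omega\,[\,2s-3+\sqrt6X(\ln m)_\chi\,].
\end{aligned}\tag{4}
$$

Below, $c$ and $C$ denote positive constants that may change from line to line.

### B. Potentials

All potentials are $C^2$. We call $V>0$ *admissible* if it satisfies two conditions.

- It is defined on $\mathbb R$, or on $(0,\infty)$ with $V\to\infty$ as $\phi\to0$.
- At each infinite end the index $n=\lim\phi V_\phi/V\in[-\infty,\infty]$ exists. If $n=-\infty$, then $|V_\phi/V|$ grows at most polynomially.

An end with $n=-\infty$ is called *steep*. The six quintessence potentials of Ref. [6], listed in Table II, are admissible. Since $F$ is even, the end $\phi\to-\infty$ is treated by reflection.

### C. Solutions with a bounded field

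We say that a solution *ends in de Sitter* if $\phi$ stays bounded and approaches the set of critical points of $U$, with $\dot\phi\to0$ and $w\to-1$. If those points are isolated, $\phi$ and $H$ converge.

**Lemma 1.** *An expanding solution whose field stays in a compact regular interval ends in de Sitter. The only case not covered is the quasiphantom coupled to $R$ with $K<0$.*

*Proof.* If $\delta=+1$, then $\kappa>0$, so $h$ decreases, and $3h^2\ge\min U$. If $\delta=-1$, then $\kappa\ge1/2$ in the cases covered, and

$$
2h_\tau+3h^2=U+(\kappa-\tfrac12)\chi_\tau^2\ge U. \tag{5}
$$

In both cases $h\ge c$, so $r$ decays exponentially. Moreover $h$ and $\chi_\tau$ are bounded, so the solution exists for all $\tau$. Integrating the second of Eqs. (3) shows that $\int\chi_\tau^2d\tau<\infty$ and that $h$ converges.

We now use Barbalat's lemma: a convergent function with uniformly continuous derivative has derivative tending to zero. Since $\chi_{\tau\tau}$ and $\chi_{\tau\tau\tau}$ are bounded, it gives $\chi_\tau\to0$ and then $\chi_{\tau\tau}\to0$. Hence $U_\chi\to0$ and $\dot H\to0$, while $H$ stays away from zero. ∎

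## IV. Global stability and physical results

### A. Minimally coupled scenario

Take $\xi=0$, $\epsilon=1$, $\sigma=2$, and write $\rho_\phi=\dot\phi^2/2+V$. We say that the field *ends as dust* if $a^3\rho_\phi$ has a finite positive limit. By Lemma 1 this cannot happen for a confined field. For an arbitrary positive potential, admissible or not, define

$$
\mu=\liminf_{\phi\to\infty}\frac{-\ln V(\phi)}{\phi}.
$$

**Theorem 1.** *Along any expanding solution with $\phi$ unbounded above, the field ends as dust if and only if $\mu>\sqrt{3/2}$. When this inequality holds:*

- *such solutions exist for an open set of initial data;*
- *$a/t^{2/3}$ has a positive limit, and $\rho_\phi/3H^2$ tends to a number in $[3/(2\mu^2),1)$;*
- *if $V$ is non-increasing for large $\phi$, then $w_\phi=-V/\rho_\phi\to0$.*

*Proof.* Here $\kappa=1/2$ and $s=\frac32(1-Y)$. Therefore

$$
\Omega'=-3Y\Omega,\qquad (\ln\rho_\phi)'=-\frac{3X^2}{1-\Omega},\qquad a^3\rho_\phi=M\,\frac{1-\Omega}{\Omega}. \tag{6}
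$$

Thus $\Omega$ decreases to a limit $\Omega_\infty<1$. Ending as dust is equivalent to $\Omega_\infty>0$, and hence to $\int Y\,dN<\infty$.

If the field stops at $\phi_1$ and then moves backwards, $\rho_\phi<V(\phi_1)$ from then on, so it never returns to $\phi_1$. An unbounded field therefore has $X\ge0$ eventually, and $\phi\to\infty$. Since $\phi'\le\sqrt6$, also $N\to\infty$.

*Necessity.* Suppose $\Omega_\infty>0$, and put $x=\sqrt{1-\Omega_\infty}<1$. Then $X\le x$, so $\phi\le\sqrt6\,xN+C$. Also $V\le\rho_\phi\le Ce^{-3N}$. The field passes through all large values, so

$$
\mu\ge\sqrt{3/2}\,/x>\sqrt{3/2}.
$$

This also proves the stated lower bound on the final fraction $x^2$.

*Sufficiency.* Choose $\sqrt{3/2}<\mu_1<\mu_2<\mu$. Whenever $X\ge0$ and $\Omega\le1-\sqrt{3/2}/\mu_1$, Eq. (6) and $X^2\le X$ give

$$
(\ln\rho_\phi)'\ge-\mu_1\phi' . \tag{7}
$$

Suppose $\Omega_\infty=0$. Then (7) holds eventually, so $3H^2\ge ce^{-\mu_1\phi}$ and $Y\le Ce^{-(\mu_2-\mu_1)\phi}\to0$. It follows that $X\to1$ and $\phi\sim\sqrt6N$. But then $Y$ is integrable, which contradicts $\Omega_\infty=0$.

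*Open set.* Choose $\phi_0$ such that $V\le e^{-\mu_2\phi}$ for $\phi\ge\phi_0$. Take data with

$$
\phi>\phi_0,\qquad X>0,\qquad \Omega<1-\sqrt{3/2}/\mu_1,\qquad \rho_\phi>2e^{-\mu_2\phi}.
$$

By (7), the last inequality persists while $X>0$. It implies $X^2>(1-\Omega)/2$, so $X$ stays bounded away from zero and $\phi\to\infty$.

*Asymptotics.* The law for $a$ follows from $(da^{3/2}/dt)^2=3M/(4\Omega)$. If $V_\phi\le0$, then $d(a^{3/2}\dot\phi)/dt=-a^{3/2}V_\phi\ge0$, so the bounded quantity $a^3\dot\phi^2$ converges. Hence $a^3V$ converges too. Its limit is zero, because $(a^3\rho_\phi)'=3a^3V$ is integrable. ∎

The criterion does not require the slope $\lambda=-V_\phi/V$ to converge or to be bounded. It confirms the Albrecht–Skordis and Ureña-López–Matos examples of Ref. [6], for which $\mu=3$ and $\mu=2$.

It excludes the third example, $V\propto e^{6\phi}+e^{\phi/2}$, whose runaway end has $\mu=1/2$. The orbit shown in Ref. [6] for that case starts at $\lambda=-7$, outside the range $(-6,-1/2)$ that the potential allows.

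### B. Non-minimal coupling to curvature

For $\xi<0$ and an end with index $n<4$, put

$$
g=|\xi|,\qquad b=\sqrt{\frac{6g}{1+6g}},\qquad \bar\kappa=b^2+\frac{1-b^2}{\sigma},\qquad \nu=4-n,
$$

$$
X_V=\min\Big\{1,\frac{\nu b}{6\bar\kappa}\Big\},\qquad X_m=\min\Big\{1,\frac{b}{6\bar\kappa-3}\Big\},\qquad X_s=\frac{3}{(\nu-1)b}.
$$

We set $X_s=\infty$ if $\nu\le1$. At a steep end, $X_s=0$ and $X_V=1$.

**Theorem 2.** *Let $\epsilon=+1$, let $V$ be admissible, and consider the coupling to $R$, with $F>0$ initially.*

*(i) If $\xi>0$, every expanding solution ends in de Sitter.*

*(ii) If $\xi<0$ and no end has $n=4$, every expanding solution either ends in de Sitter or runs to an end with $n<4$. Each such end attracts an open set of data.*

*(iii) Suppose that $X_s$ differs from $X_V$ and $X_m$ at that end. Then, along every solution running to it, $|X|$ and $w$ converge to the values in Table I.*

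For given $\xi$ and $\sigma$, the hypothesis in (iii) excludes at most two values of $n$. It always holds for $n=0$ and $n=-\infty$.

**Table I.** Runaway attractors for the coupling to curvature.

| Regime | Condition | $\lim\lvert X\rvert$ | $\lim w$ |
|---|---|---|---|
| Potential | $X_V<X_s$ and $X_V<1$ | $X_V$ | $-1+\dfrac{\sigma g(4-n)(2-n)}{3[1+\sigma g(n+2)]}$ |
| Tracker | $X_m<X_s<X_V$ | $X_s$ | $-2/n$ |
| Matter | $X_s<X_m<1$ | $X_m$ | $\dfrac{4g}{3(1+4g)}$ for $\sigma=1$; $\ \dfrac13$ for $\sigma=2$ |
| Kinetic ($\sigma=2$ only) | $X_V=1<X_s$, or $X_s<X_m=1$ | $1$ | $\dfrac{b(1+3b)}{3(1-b)}$ |

*Proof.* **Confinement or runaway.** Since $K>0$ and $\kappa>0$, $h$ decreases, and $U\le3h^2$ is bounded along the solution. If $\xi>0$, $U$ diverges at both ends of the allowed interval, and Lemma 1 gives (i).

If $\xi<0$, then $\phi(\ln U)_\phi\to n-4$. A pole of $V$ and an end with $n>4$ are therefore inaccessible, and a bounded solution ends in de Sitter.

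Near an end $+\infty$ with $n<4$, both $U_\chi$ and $m_\chi$ are negative. There $\chi_{\tau\tau}>0$ whenever $\chi_\tau=0$, so a field moving outwards never turns back. It cannot converge, by Lemma 1, so $\phi\to\infty$. Every solution that is unbounded above enters this region moving outwards. This proves (ii). Since $\chi$ grows like $\ln\phi$ and $|\chi'|<\sqrt6$, we also have $N\to\infty$.

**Reduced equations.** Define

$$
\hat b=\sqrt{\frac{3}{2K}}\,\frac{F_\phi}{F}\in(0,1),\qquad \hat\nu=-2\,\frac{d\ln U}{d\ln F}.
$$

Then $\kappa=\hat b^2+(1-\hat b^2)/\sigma$ and $(\ln F)'=2\hat bX$. As $\phi\to\infty$, $(\hat b,\hat\nu,\kappa)\to(b,\nu,\bar\kappa)$.

With $\zeta=\operatorname{artanh}X$, $\eta=\ln(Y/\Omega)$ and $\theta=e^\eta/(1+e^\eta)$, Eqs. (4) become

$$
\begin{aligned}
\zeta'&=\theta\big(\tfrac12\hat\nu\hat b-3\kappa X\big)+(1-\theta)\big(\tfrac12\hat b-(3\kappa-\tfrac32)X\big),\\
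\eta'&=3-(\hat\nu-1)\hat bX .
\end{aligned}\tag{8}
$$

The first equation has the form $\zeta'=D(X_*-X)$. The coefficient $D=3\kappa-\frac32(1-\theta)$ is eventually bounded away from zero, and $X_*$ is a weighted mean of $\hat\nu\hat b/(6\kappa)$ and $\hat b/(6\kappa-3)$.

At late times, $\zeta'\ge c$ whenever $X$ lies below a fixed level smaller than $\min\{1,\liminf X_*\}$. Likewise $\zeta'\le-c$ above a fixed level larger than $\limsup X_*$. Hence

$$
\min\{1,\liminf X_*\}\le\liminf X\le\limsup X\le\limsup X_* . \tag{9}
$$

In particular, all limit values of $X$ lie between $X_V$ and $X_m$.

**Only one attractor is available.** We claim that $X_m>X_s$ implies $X_V>X_s$. This is clear at a steep end. Otherwise, $X_m>X_s$ gives $(\nu-1)b>3$ and $(\nu-1)b^2>18\bar\kappa-9$. Consequently

$$
\nu(\nu-1)b^2=(\nu-1)^2b^2+(\nu-1)b^2>18\bar\kappa ,
$$

which is $\nu b/(6\bar\kappa)>X_s$. Since also $X_s<1$, the claim follows. Three cases remain.

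- *Both $X_V$ and $X_m$ are below $X_s$.* Then $\eta'\ge c$ eventually, so $\theta\to1$, and (9) gives $X\to X_V$.
- *Both are above $X_s$.* Then $\eta'\le-c$ eventually, so $\theta\to0$. At a steep end $\eta'\to-\infty$, so $\theta$ decays faster than any exponential in $N$. Meanwhile $\hat\nu$ grows at most exponentially, because $F\le Ce^{2N}$. Thus $\hat\nu\theta\to0$ at any end, and (9) gives $X\to X_m$.
- *$X_m<X_s<X_V$.* Appendix A proves that $X\to X_s$ and that $\theta$ converges to a point of $(0,1)$.

**Return to the Jordan frame.** We have $(\ln a)'=1-\hat bX>0$ and $H=\sqrt F\,h\,(1-\hat bX)$. In each case $\hat b'\to0$ and $X'=(1-X^2)\zeta'\to0$. Therefore

$$
1+w\to\frac23\,\frac{s-bX}{1-bX},
$$

with $s$ and $X$ evaluated at their limits.

From the definition of $s$ and Eqs. (4), the limit of $s$ is $\nu bX/2$ in the potential and tracker regimes. It is $(3+bX)/2$ in the matter regime and $3\bar\kappa$ in the kinetic regime. Substitution gives Table I. For $\sigma=1$ the kinetic regime is empty, since $X_m=b/3$, and $X_V=1$ forces $X_s<1$. ∎

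For quasiquintessence, $X_m=\min\{1,1/(3b)\}$, and $b=1/3$ corresponds to $g=1/48$. At a steep end, every runaway solution therefore has

$$
w\to w_*(\xi)=
\begin{cases}
\dfrac{b(1+3b)}{3(1-b)}=\sqrt{\tfrac23|\xi|}+O(\xi), & 0<|\xi|\le\tfrac1{48},\\[2ex]
\dfrac13, & |\xi|\ge\tfrac1{48}.
\end{cases}\tag{10}
$$

Thus the final equation of state moves continuously away from the dust value as the coupling is switched on. Beyond $|\xi|=1/48$ the universe ends up expanding as if filled with radiation, although it contains none.

Ordinary quintessence instead tends to Nariai's value $4g/[3(1+4g)]$ [12], which is smaller than $w_*$ for every $g>0$. The coupling therefore does not hide the type of field. These attractors lie at $\phi=\infty$, which is why they are absent from the critical points of Ref. [6].

### C. Teleparallel and symmetric-teleparallel couplings

**Theorem 3.** *Consider quasiquintessence coupled to $T$ or $Q$, with $\xi<0$. Let $V$ be admissible, with each infinite end either steep or of index $n>-2$. Every expanding solution either ends in de Sitter or tends to a steep end with*

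$$
\frac{\ln H}{\ln a}\to-\frac32,\qquad a=t^{2/3+o(1)} .
$$

*If a steep end exists, the second alternative holds for an open set of data.*

*Proof.* Here $\kappa=1/2$ and $|(\ln F)_\chi|\le2\sqrt{|\xi|}$. The potential $U=FV$ tends to zero at a steep end and diverges at every other end. Since $h$ decreases, the solution exists for all $\tau$. The bound $h_\tau\ge-\frac32h^2$ gives $N\to\infty$.

Suppose first that $h\to h_\infty>0$. Then $\int\chi_\tau^2d\tau<\infty$, so $\chi=O(\sqrt\tau)$ and $r=FM/a^3\to0$. At late times the constraint gives $\chi_\tau^2\ge h_\infty^2$ wherever $U\le h_\infty^2$. An unbounded field would move outwards through that region without ever slowing below this speed, contradicting integrability. The field is therefore bounded, and Lemma 1 applies.

Suppose next that $h\to0$. Then $U\to0$, so $\phi$ tends to a steep end, say $+\infty$, where $(\ln U)_\chi\to-\infty$. The first of Eqs. (4) reads

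$$
X'=-\tfrac32XY-\sqrt{3/2}\,[\,Y(\ln U)_\chi+\Omega(\ln F)_\chi\,].
$$

Since $X$, $Y$, $\Omega$ and $(\ln F)_\chi$ are bounded, integration gives $\int Y|(\ln U)_\chi|\,dN=O(N)$. Hence $\int Y\,dN=o(N)$.

From $s=\frac32(1-Y)$ we obtain $\ln h=-\frac32N+o(N)$. The inequality $\Omega=FM/(3h^2a^3)<1$ then gives $0\le\ln F\le o(N)$. The result follows from $H=h/F$ and $t=\int dN/H$.

Finally, the critical points of $U$ lie in a compact set. Data for which $3h^2$ is below all critical values of $U$ cannot end in de Sitter. They form a non-empty open set when a steep end exists. ∎

For $\xi>0$, Lemma 1 shows that a solution either ends in de Sitter or comes arbitrarily close to $F=0$.

**Table II.** Runaway attractors of quasiquintessence for the potentials of Ref. [6], with $p,q>0$. In the last two columns, every expanding solution that does not run away ends in de Sitter.

| Potential | Dust at $\xi=0$ | $R$, $\xi<0$ | $T,Q$, $\xi<0$ |
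|---|---|---|---|
| Sugra, $\phi^{-p}e^{q\phi^2}$, $\phi>0$ | never | none | none |
| Barreiro–Copeland–Nunes, $e^{p\phi}+e^{q\phi}$ | iff $\min(p,q)>\sqrt{3/2}$ | $w\to w_*$ | $a=t^{2/3+o(1)}$ |
| Albrecht–Skordis, $[(\phi-\phi_0)^2+q]e^{-p\phi}$ | iff $p>\sqrt{3/2}$ | $w\to w_*$ | $a=t^{2/3+o(1)}$ |
| Ureña-López–Matos, $[\sinh p\phi]^{-q}$, $\phi>0$ | iff $pq>\sqrt{3/2}$ | $w\to w_*$ | $a=t^{2/3+o(1)}$ |
| Inverse exponential, $e^{1/\phi}$, $\phi>0$ | never | $w\to-1+\frac{16g}{3(1+4g)}$ | none |
| Chang–Scherrer, $1+e^{-p\phi}$ | never | $w\to-1+\frac{16g}{3(1+4g)}$ | none |

For the Ureña-López–Matos and inverse exponential potentials, $V/F^2$ has no critical point when $\xi<0$. The attractors in the $R$ column are then global.

### D. Phantom and quasiphantom fields

**Theorem 4.** *Let $\epsilon=-1$ and $V=V_0\phi^\alpha$ on $\phi>0$, with $V_0>0$ and $\alpha\neq0$.*

*(a) For the coupling to $R$, a linearly stable regular de Sitter point exists if and only if*

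$$
0<\alpha<4,\ \ -\frac{2}{3\sigma\alpha}<\xi<0,\qquad\text{or}\qquad \alpha<0,\ \ \xi>\frac{2}{3|\alpha|}.
$$

*(b) Take $\alpha\ge4$ with the coupling to $R$, or $\alpha=-2$ with the coupling to $T$ or $Q$. For any $\xi$, no solution with $a\to\infty$ keeps its field in a compact regular interval.*

*(c) Take the coupling to $R$ with $\sigma=1$, $\alpha=2$, $\phi\in\mathbb R$ and $-1/6\le\xi<0$. Outside a set of initial data of measure zero, every expanding solution ends in de Sitter at $\phi=\pm|\xi|^{-1/2}$.*

*(d) Take the coupling to $T$ or $Q$ with $\alpha=-2$ and $\xi>0$. Every expanding solution with $F>0$ initially reaches $\phi=0$ in finite time, and $H$ or $\dot H$ is unbounded there.*

*Proof of (a).* A critical point of $U=V/F^2$ has $\xi\phi^2=\alpha/(\alpha-4)$ and $F=4/(4-\alpha)$. Regularity requires $\alpha<4$. At this point

$$
(\ln U)_{\phi\phi}=\frac{\alpha(\alpha-4)}{2\phi^2},\qquad \sigma F^2K_\sigma=\frac{4+6\sigma\alpha\xi}{\alpha-4}.
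$$

In the variables $(\phi,\phi_\tau,r)$, the eigenvalues are $-3h$ and the roots of

$$
Kz^2+3hK_\sigma z+U_{\phi\phi}=0 .
$$

All have negative real part exactly when $K$, $K_\sigma$ and $U_{\phi\phi}$ are non-zero and share one sign. This means $\alpha(2+3\alpha\xi)>0$ and $\alpha(2+3\sigma\alpha\xi)>0$. Combining these with the sign of $\xi$ required by $\xi\phi^2=\alpha/(\alpha-4)$ gives (a). ∎

Parts (b)–(d) are proved in Appendix B. For the undecided models of Ref. [6], the outcome is as follows.

- **Quadratic potential, $R$.** The de Sitter point is linearly stable for $-1/3<\xi<0$ for the phantom, but only for $-1/6<\xi<0$ for the quasiphantom. For $-1/3<\xi<-1/6$ it attracts one field and repels the other.
- **Inverse square potential, $R$.** It is linearly stable exactly for $\xi>1/3$. It lies where $K>0$, so the singular value $K=0$ separates it from small-field initial data.
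- **Fifth power, $R$, and inverse square potential, $T$ or $Q$.** There is no regular de Sitter point for any $\xi$.

## V. Outlook and perspectives

We have studied all expanding solutions of quasiquintessence models, including those whose field runs to infinity. Our conclusions are these.

- At minimal coupling, a single number, the asymptotic slope $\mu$, decides whether a runaway field ends as dust. The threshold is $\sqrt{3/2}$ for every positive potential.
- A curvature coupling with $\xi>0$ forces a de Sitter future for every admissible potential.
- For $\xi<0$ and steep potentials, the dust expansion law survives with torsion or non-metricity. With curvature it is deformed according to Eq. (10).
- The ordinary field and the quasi-field have different runaway attractors when coupled to curvature, and their phantom versions can have different stability ranges.

All results concern homogeneous flat backgrounds with dust, and we have not treated the growth of perturbations. Theorem 2 leaves out $n=4$ and at most two transition indices. Theorem 3 controls the mean expansion law rather than the instantaneous value of $w$. For phantom fields outside the ranges of Theorem 4(c) and (d), we have not classified the singular or runaway endings.

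## Appendix A: Convergence to the tracker

Assume $X_m<X_s<X_V$, so that $0<X_s<1$ and $1<\nu<\infty$. Put $Z=X-X_s$ and $k=(\nu-1)b$. Equations (8) read

$$
\zeta'=G(\eta)-D(\eta)Z+o(1),\qquad \eta'=-kZ+o(1), \tag{A1}
$$

where now $D=3\bar\kappa-\frac32(1-\theta)\ge c$ and

$$
G=\theta\big(\tfrac12\nu b-3\bar\kappa X_s\big)+(1-\theta)\big(\tfrac12b-(3\bar\kappa-\tfrac32)X_s\big).
$$

The first bracket is positive and the second is negative. Thus $G$ is increasing and has a single zero $\eta_s$. The functions $G$, $G_\eta$ and $D$ are bounded.

Let $\zeta_s=\operatorname{artanh}X_s$. We use an energy with a small cross term, as for a damped oscillator:

$$
L=k\int_{\zeta_s}^{\zeta}Z\,d\zeta+\int_{\eta_s}^{\eta}G\,d\eta-\gamma\,GZ,\qquad\gamma>0 .
$$

The function $L$ has bounded gradient and tends to infinity with $|\zeta|+|\eta|$. Along (A1) without the $o(1)$ terms,

$$
\begin{aligned}
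L'&=-k(D-\gamma G_\eta)Z^2-\gamma(1-X^2)(G^2-DGZ)\\
&\le-\tfrac12kDZ^2-\tfrac12\gamma(1-X^2)G^2
\end{aligned}
$$

for small $\gamma$, where we used $|DGZ|\le(G^2+D^2Z^2)/2$.

Since $X_s<1$, the last expression is at most $-c$ outside any given neighborhood of $(\zeta_s,\eta_s)$. In particular $L$ has no other critical point, so $(\zeta_s,\eta_s)$ is its unique minimum, with $L=0$.

The omitted terms change $L'$ by $o(1)$, because the gradient is bounded. For each $\ell>0$, the true solution therefore satisfies $L'\le-c$ on $\{L\ge\ell\}$ at late times. It enters $\{L\le\ell\}$ and remains there. Hence $(\zeta,\eta)\to(\zeta_s,\eta_s)$. ∎

## Appendix B: Global behavior of the phantom models

**Part (b).** In the first case $U$ has no regular critical point, by the proof of (a). In the second, $U=V_0(\phi^{-2}-\xi)$ has none. Lemma 1 then proves the claim, except for the quasiphantom coupled to $R$ with $K<0$.

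In that case, suppose that $\phi$ stays in a compact regular interval and $a\to\infty$. Then $r\to0$, and the constraint bounds $h$ and $\chi_\tau$. The $\omega$-limit set therefore contains a complete bounded solution of (3) with $r=0$.

On this solution, $\chi_{\tau\tau}=U_\chi$ has a fixed sign at every zero of $\chi_\tau$, so there is at most one such zero. Thus $\chi$ converges, and Barbalat's lemma gives $\chi_\tau\to0$. But then $\chi_{\tau\tau}$ tends to a non-zero value of $U_\chi$, a contradiction.

**Two estimates.** In parts (c) and (d) we have $\delta=-1$ and $\kappa\ge1/2$. By (5), $\psi=A^{3/2}$ is convex in $\tau$. Hence $\psi_\tau\ge c$, $h>0$, and $s\le3/2\le3\kappa$. Since $Y+\Omega\ge1$, Eq. (4) then gives

$$
X'\le-c\quad\text{for }X\ge0, \tag{B1}
$$

on any region where $(\ln U)_\chi$ and $(\ln m)_\chi$ are both bounded above by a negative constant.

**Part (c).** Here $F^2K=-1-|\xi|(1-6|\xi|)\phi^2<0$ on all of $\mathbb R$, and Eqs. (3) are smooth across $\phi=0$. The functions $U$, $m$, $U_\chi$ and $m_\chi$ are bounded, and $U,m\to0$ as $|\phi|\to\infty$.

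The constraint bounds $h$ and $\chi_\tau$. On finite intervals of $\tau$, $h=2\psi_\tau/(3\psi)$ is bounded away from zero, so $U+r\ge3h^2$ keeps $\phi$ bounded. The solution therefore exists for all $\tau$, and $r\le M/\psi^2$ is integrable.

From $2h_\tau=\chi_\tau^2-r$ we obtain $h\to h_\infty$ and $\int\chi_\tau^2d\tau<\infty$. Barbalat's lemma gives $\chi_\tau\to0$, so $U\to3h_\infty^2$. If $h_\infty>0$, the field eventually stays in a compact regular interval, and Lemma 1 gives the claimed limit.

If $h_\infty=0$, then either $|\phi|\to\infty$ or $\phi\to0$. The first is impossible: (B1) holds at large $\phi$ and $N\to\infty$, so the field would turn back.

In the second case, with $\chi=0$ at $\phi=0$, the point $(\chi,\chi_\tau,h)$ tends to the origin. Eliminating $r$ with the constraint gives a smooth three-dimensional system, whose eigenvalues at the origin are $0$ and $\pm\sqrt{2V_0}$.

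By the center-stable manifold theorem [17], an orbit that remains near an equilibrium lies on a $C^1$ manifold tangent to the eigenspaces with non-positive real part. Here that manifold is a surface. The exceptional data lie in countably many preimages of this surface under the flow, and so have measure zero.

**Part (d).** Now $U$ and $m=F$ both decrease with $\phi$, and (B1) holds for $\phi$ above its initial value. Thus $X\ge0$ can last only for a bounded range of $N$. During that range, $s\le3/2$ bounds $h$ from below, and $F(V+\rho)\ge3h^2$ keeps $F$ away from zero. The field therefore turns back while it is still regular.

It cannot turn again, since $X'<0$ at $X=0$. By Lemma 1 it cannot converge to a positive value, so $\phi\to0$.

Take $\chi=0$ at $\phi=0$. Near that point $h\le C/\chi$ and $-U_\chi\ge c/\chi^3$. The speed $v=-\chi_\tau$ then satisfies

$$
v_\tau\ge c/\chi^3-Cv/\chi ,
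$$

so it is bounded away from zero. The field reaches $\phi=0$ at finite $\tau$, and hence at finite $t$.

Finally, (5) gives $2h_\tau+3h^2\to\infty$. The constraint gives $|\dot\phi|\le C/\phi$, so $\dot F$ is bounded. Since $h=FH$ and $h_\tau=F(F\dot H+\dot FH)$, either $H$ or $\dot H$ is unbounded. ∎

## References

1. DESI Collaboration, arXiv:2404.03002.
2. A. Banihashemi, F. Hassani, A. Casalino, D. F. Mota and E. Bellini, arXiv:2609.15836.
3. C. Gao, M. Kunz, A. R. Liddle and D. Parkinson, Phys. Rev. D **81**, 043520 (2010), arXiv:0912.0949.
4. O. Luongo and M. Muccino, Phys. Rev. D **98**, 103520 (2018).
5. O. Luongo and T. Mengoni, arXiv:2309.03065.
6. Y. Carloni and O. Luongo, Class. Quantum Grav. **42**, 075014 (2025). Our comparisons refer to the arXiv text, arXiv:2410.10935.
7. M. A. Skugoreva, A. V. Toporensky and S. Yu. Vernov, Phys. Rev. D **90**, 064044 (2014).
8. M. A. Skugoreva and A. V. Toporensky, arXiv:1605.01989.
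9. A. D. Rendall, Class. Quantum Grav. **21**, 2445 (2004).
10. V. Faraoni, arXiv:gr-qc/0506095.
11. G. Leon, A. Kozak and C. Michea, arXiv:2604.11987.
12. H. Nariai, Prog. Theor. Phys. **40**, 49 (1968).
13. J.-P. Uzan, Phys. Rev. D **59**, 123510 (1999).
14. L. Amendola, Phys. Rev. D **60**, 043501 (1999); **62**, 043511 (2000).
15. M. Sami, M. Shahalam, M. Skugoreva and A. Toporensky, Phys. Rev. D **86**, 103532 (2012).
16. O. Hrycyna and M. Szydłowski, arXiv:0707.4471 and arXiv:0812.5096. Their sign of $\xi$ for the phantom is opposite to ours.
17. M. Shub, *Global Stability of Dynamical Systems* (Springer, 1987).
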